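\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\begin{frontmatter}

\title{Decycling graphs with few disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decycling number of a graph is the least number of vertices
that meet all of its cycles. Let $r(k)$ be the largest
decycling number of a graph with at most $k$ vertex-disjoint
cycles. In 1965, Erd\H{o}s and P\'osa proved that $r(k)$ has
order $k\log k$ and left its asymptotic value open. With
logarithms to base $2$, the best upper bound known to us is
$(2+o(1))k\log k$, obtained by Voss in the late 1960s, while the
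known cubic graphs of large girth give $(1/3-o(1))k\log k$ from
below. We improve both constants by proving that
$$\tfrac12k(\log k-\log\log k-2)\le r(k)\le
k(\log k+\log\log k+16)$$
for every $k\ge2$. This determines $r(k)$ up to a factor of
$2+o(1)$. We also express the corresponding function for
subcubic graphs exactly in terms of the Erd\H{o}s--P\'osa
function for edge-disjoint cycles. The upper bound and the exact
formula come from the connection between decycling sets and
maximum genus, which lets one vertex do the work of two cotree
edges.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Disjoint cycles are the most obvious obstacle to making a graph
acyclic by deleting few vertices. A set of vertices that meets
every cycle of a graph $G$ is called a \textit{decycling set},
or a \textit{feedback vertex set}, and the least size of such a
set is the \textit{decycling number} $\phi(G)$. If $\nu(G)$
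denotes the largest number of vertex-disjoint cycles in $G$,
then $\phi(G)\ge\nu(G)$. One of the classical results of graph
theory says that $\phi(G)$ is also bounded from above in terms
of $\nu(G)$. Set
$$r(k)=\max\{\phi(G):\nu(G)\le k\}.$$
All logarithms written as $\log$ are to base $2$.

\begin{theorem}{\rm (Erd\H{o}s and P\'osa \cite{EP65})}
There are positive constants $c_1$ and $c_2$ such that
$c_1k\log k\le r(k)\le c_2k\log k$ for every $k\ge2$.
\end{theorem}

Erd\H{o}s and P\'osa left open the limiting behaviour of
$r(k)/(k\log k)$. In 1967, Simonovits \cite{Sim} found the proof
that is now standard, which gives $r(k)\le(4+o(1))k\log k$. Soon
afterwards Voss \cite{Voss68,Voss69} reduced the constant to
$2$. Although the theorem has since been extended in many
directions, we know of no later improvement of this constant.
The value $2$ has a simple explanation. A graph of order $n$ and
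minimum degree at least $3$ has a cycle of length at most
$2\log n+O(1)$, and one can put all vertices of this cycle into
the decycling set and continue with the rest. The same procedure
underlies an approximation algorithm of Bar-Yehuda et al.\
\cite{BGNR}.

The usual lower bounds come from cubic graphs of large girth. A
cubic graph of order $n$ and girth $g$ has $\phi>n/4$ and
$\nu\le n/g$. The graphs of Erd\H{o}s and Sachs \cite{ES}
therefore yield the constant $1/4$. The sextet graphs, shown by
Weiss \cite{Weiss} to include an infinite family of girth at
least $(4/3-o(1))\log n$, yield $1/3$ for infinitely many~$k$.

Our main result narrows the interval from $[1/3,2]$ to
$[1/2,1]$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$,
$$\tfrac12k(\log k-\log\log k-2)\le r(k)\le
k(\log k+\log\log k+16).$$
\end{theorem}

This is not a complete answer to the question of Erd\H{o}s and
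P\'osa. A factor of $2$ remains, and we do not prove that
$r(k)/(k\log k)$ converges.

The idea behind the upper bound comes from topological graph
theory. Huang and Liu \cite{HL} discovered that the decycling
number of a cubic graph is determined by its maximum genus; see
also Long and Ren \cite{LR}. Nedela, Seifrtov\'a, and
\v{S}koviera \cite{NSS} made this the basis of their study of
minimum decycling sets. They split a suitable cotree into pairs
of adjacent edges and delete the common vertex of each pair. We
take this construction from their paper and apply it to graphs
of arbitrary degree. It decycles a graph at the price of half a
vertex per cotree edge, with an error of at most $\nu/2$, which
is negligible on the scale of $\nu\log\nu$. Consequently, when a
short cycle is removed, only some of its vertices have to be
deleted at once. The others can be left for a single pairing of
cotree edges at the very end.

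For subcubic graphs the connection with maximum genus is exact,
and it reduces the problem to an older one. Let $b(k)$ be the
largest Betti number of a graph with at most $k$
\textit{edge-disjoint} cycles. Erd\H{o}s and P\'osa \cite{EP62}
proved in 1962 that $b(k)$ also has order $k\log k$. Let
$r_3(k)$ be defined as $r(k)$, with the maximum restricted to
subcubic graphs.

\begin{theorem}\label{thm:subcubic}
For every integer $k\ge1$,
$$r_3(k)=\max\sum_{i}\lceil b(k_i)/2\rceil,$$
where the maximum ranges over all expressions of $k$ as a sum of
positive integers $k_i$. In particular,
$b(k)/2\le r_3(k)\le(b(k)+k)/2$.
\end{theorem}

The lower bound of Theorem~\ref{thm:main} is thus a consequence
of the next result. Its proof makes no use of girth. Instead, we
bound the number of components in every element of the cycle
space of a random cubic graph.

\begin{theorem}\label{thm:edge}
For every integer $k\ge2$ one has
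$b(k)>k(\log k-\log\log k-2)$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:prelim} fixes
the terminology. In Section~\ref{sec:genus} we recall the
necessary facts about maximum genus, prove
Theorem~\ref{thm:subcubic}, and introduce a relaxation of the
decycling number. In Section~\ref{sec:cycles} we estimate how
this relaxation changes when a cycle is removed, and find a
cycle for which the change is small. The upper and the lower
bound of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively. The
last section contains remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent{}All graphs are finite and may have loops and parallel
edges. A loop is a cycle of length $1$ and contributes $2$ to
the degree $d(v)$ of its vertex; two parallel edges form a cycle
of length $2$. Subdividing an edge changes neither $\phi$ nor
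$\nu$, so $r(k)$ and $r_3(k)$ would be the same if only simple
graphs were allowed. A graph is \emph{subcubic} if all its
degrees are at most $3$. In a subcubic graph, edge-disjoint
cycles are vertex-disjoint.

The \emph{Betti number} of a graph $G$ with $c$ components is
$\beta(G)=|E(G)|-|V(G)|+c$. It vanishes exactly when $G$ is a
forest, and it is not affected by subdividing an edge or by
deleting a vertex of degree at most $1$. Deleting an edge lowers
it by $0$ or $1$. Hence deleting a vertex of a subcubic graph
lowers it by at most $2$, which shows that
\begin{equation}\label{eq:subcubic}
\phi(G)\ge\lceil\beta(G)/2\rceil
\qquad\text{whenever $G$ is subcubic.}
\end{equation}

If $T$ is a spanning tree of a connected graph $G$, then
$G-E(T)$ is its \emph{cotree}; it has $\beta(G)$ edges. A
component of a cotree is \emph{odd} if it has an odd number of
edges.

A walk is \emph{non-backtracking} if it never leaves a vertex
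through the edge-end by which it has just arrived. In a forest
every such walk is a path. Therefore the union of two distinct
non-backtracking walks with the same initial vertex and the same
terminal vertex contains a cycle.

Given a real function $w$ on the vertices of $G$ and a subgraph
$H$, we write $w(H)$ for the sum of $w(v)$ over $v\in V(H)$.

\section{Decycling sets and maximum genus}\label{sec:genus}

\noindent{}The \emph{maximum genus} $\gamma_M(G)$ of a connected
graph $G$ is the largest $g$ such that $G$ embeds cellularly in
the orientable surface of genus $g$. The number
$\xi(G)=\beta(G)-2\gamma_M(G)$ is the \emph{deficiency} of $G$.
We need its two combinatorial descriptions. In the second,
$\mathrm{ec}(H)$ and $\mathrm{oc}(H)$ count the components of
$H$ with even and with odd Betti number, respectively.

\begin{theorem}{\rm (Xuong \cite{Xuong})}\label{thm:xuong}
The deficiency of a connected graph equals the least number of
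odd components in any of its cotrees.
\end{theorem}

\begin{theorem}{\rm (Nebesk\'y \cite{Neb})}\label{thm:nebesky}
For every connected graph $G$,
$$\xi(G)=\max_{X\subseteq E(G)}
\bigl(\mathrm{ec}(G-X)+2\,\mathrm{oc}(G-X)-|X|-1\bigr).$$
\end{theorem}

We also use the theorem of Kotzig \cite{Kotzig} that the edges
of a connected graph of even size can be split into pairs of
adjacent edges. In a connected graph of odd size the same can be
done after setting aside one edge, which is chosen to be pendant
or to lie on a cycle.

The next proposition combines these results with the
construction used in \cite[Section~3]{NSS}.

\begin{proposition}\label{prop:parts}
Every graph $G$ has pairwise vertex-disjoint connected subgraphs
$H_1,\dots,H_s$, where $s\ge0$, such that each $H_i$ contains a
cycle and
$$\phi(G)\le\sum_{i=1}^s\lceil\beta(H_i)/2\rceil.$$
\end{proposition}

\begin{proof}
It is enough to consider a connected graph $G$. By
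Theorem~\ref{thm:xuong} and Kotzig's theorem, some cotree of $G$
splits into $\xi(G)$ single edges and $(\beta(G)-\xi(G))/2$
pairs of adjacent edges. Choose an end of each single edge and a
common vertex of each pair. Every cycle contains a cotree edge,
and hence a chosen vertex. Thus
$\phi(G)\le(\beta(G)+\xi(G))/2$.

Let $X$ attain the maximum in Theorem~\ref{thm:nebesky}, and let
$H_1,\dots,H_p$ be the components of $G-X$. Then
$$\beta(G)=\sum_{i=1}^p\beta(H_i)+|X|-p+1
\quad\text{and}\quad
\xi(G)=p+\mathrm{oc}(G-X)-|X|-1.$$
Adding the two equations gives
$(\beta(G)+\xi(G))/2=\sum_i\lceil\beta(H_i)/2\rceil$. The
acyclic components contribute nothing and can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Let $G$ be a subcubic graph with $\nu(G)\le k$, let
$H_1,\dots,H_s$ be as in Proposition~\ref{prop:parts}, and set
$k_i=\nu(H_i)$. Then $k_i\ge1$ and $\sum_ik_i\le k$. As $H_i$ is
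subcubic, it has at most $k_i$ edge-disjoint cycles, so
$\beta(H_i)\le b(k_i)$. It follows that
$\phi(G)\le\sum_i\lceil b(k_i)/2\rceil$. If $\sum_ik_i<k$, we
add further parts equal to $1$.

For the converse we first note that $b(j)$ is attained by a
subcubic graph for every $j$. Indeed, splitting a vertex into
two adjacent vertices preserves the Betti number. It does not
increase the largest number of edge-disjoint cycles, because
contracting the new edge turns edge-disjoint cycles into
edge-disjoint nontrivial closed trails. Repeated splitting makes
any graph subcubic.

Now let $k=\sum_ik_i$, and take the disjoint union of subcubic
graphs attaining the values $b(k_i)$. It has at most $k$
disjoint cycles, and by \eqref{eq:subcubic} its decycling number
is at least $\sum_i\lceil b(k_i)/2\rceil$. This proves the
formula. The same union shows that $\sum_ib(k_i)\le b(k)$, which
yields the final assertion.
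\end{proof}

For general graphs we use a simpler consequence of
Proposition~\ref{prop:parts}. It reflects the inequality
$\xi(G)\le\nu(G)$, for which see Kotrb\v{c}\'ik \cite{Kot}.

\begin{corollary}\label{cor:half}
Every graph $G$ satisfies $\phi(G)\le(\beta(G)+\nu(G))/2$.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:parts} we have
$\sum_i\beta(H_i)\le\beta(G)$ and $s\le\nu(G)$.
\end{proof}

This bound is poor when $G$ has vertices of large degree, so we
allow some vertices to be deleted before it is applied. Define
the \emph{relaxed decycling number} of $G$ by
$$\phi^*(G)=\min_{S\subseteq V(G)}
\Bigl(|S|+\tfrac12\beta(G-S)\Bigr).$$

\begin{corollary}\label{cor:relaxed}
Every graph $G$ satisfies
$\phi^*(G)\le\phi(G)\le\phi^*(G)+\nu(G)/2$.
\end{corollary}

\begin{proof}
For the first inequality take $S$ to be a minimum decycling set.
For the second, take $S$ attaining $\phi^*(G)$ and apply
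Corollary~\ref{cor:half} to $G-S$.
\end{proof}

\section{Cycles of small weight}\label{sec:cycles}

\noindent{}The advantage of $\phi^*$ over $\phi$ is that adding
an edge raises it by at most $1/2$. To exploit this, we assign
to each vertex $v$ of degree at least $3$ the \emph{weight}
$$\omega(v)=
\begin{cases}
1/2 & \text{if } d(v)=3,\\
3/4 & \text{if } d(v)=4,\\
1   & \text{if } d(v)\ge5.
\end{cases}$$
The weight of a cycle essentially bounds the cost of removing
it.

\begin{lemma}\label{lm:removal}
Let $G$ be a graph of minimum degree at least $3$ and let $C$ be
a cycle of $G$. Then
$$\phi^*(G)\le\phi^*(G-V(C))+\omega(C)+1/2.$$
\end{lemma}

\begin{proof}
All degrees and weights below are taken in $G$. Let
$C=(v_1v_2\dots v_\ell)$. We colour the vertices of $C$ one
after another. The vertex $v_1$ is white. For $i\ge2$ the vertex
$v_i$ is black if either $d(v_i)=3$, or $d(v_i)=4$ and $v_{i-1}$
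is white; otherwise it is white. Let $D$ be the set of white
vertices. The components of $C-D$ are paths, which we call
\emph{segments}. The first vertex of a segment has degree $3$ or
$4$, and all its other vertices have degree $3$. For a segment
$P$ set
$$e(P)=\sum_{v\in V(P)}(d(v)-2).$$
This is the number of edge-ends at $P$ that belong to edges
outside $C$.

Set $G'=G-V(C)$, let $S'$ attain $\phi^*(G')$, and let
$S=S'\cup D$. The graph $G'-S'$ arises from $G-S$ by deleting
the segments one at a time.

\medskip\noindent
Claim. \emph{The deletion of a segment $P$ lowers the Betti
number by at most $e(P)-1$.}

\medskip\noindent
Proof of Claim. Let $Y$ be the set of edges of the current graph
that have an end on $P$ and do not belong to $P$. The edges of
$C$ that leave $P$ lead to $D$, so they are absent. Hence
$|Y|\le e(P)$. If $|Y|<e(P)$, delete all edges of $Y$. If
$|Y|=e(P)$, then each edge of $Y$ has exactly one end on $P$,
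and we delete all of them but one. In both cases at most
$e(P)-1$ edges have been deleted, and $P$ is now an induced path
joined to the rest of the graph by at most one edge. Its removal
does not change the Betti number. This proves the claim.

\medskip

The claim implies that
\begin{equation}\label{eq:cost}
\phi^*(G)\le|S|+\tfrac12\beta(G-S)
\le\phi^*(G')+|D|+\sum_P\frac{e(P)-1}{2}.
\end{equation}
Consider a segment $P$ with $p$ vertices. If its first vertex
has degree $3$, then $e(P)=p$ and $\omega(P)=p/2$. Otherwise
$e(P)=p+1$ and $\omega(P)=p/2+1/4$. Either way,
\begin{equation}\label{eq:segment}
\frac{e(P)-1}{2}\le\omega(P)-\frac14.
\end{equation}
A white vertex other than $v_1$ has weight $1$, unless it has
degree $4$. In that case it has weight $3/4$ and immediately
follows a segment. Since $\omega(v_1)\ge1/2$, we obtain
\begin{equation}\label{eq:white}
|D|\le\sum_{v\in D}\omega(v)+\frac{s}{4}+\frac12,
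\end{equation}
where $s$ is the number of segments. Substituting
\eqref{eq:segment} and \eqref{eq:white} into \eqref{eq:cost}
completes the proof.
\end{proof}

The weights have been chosen so that
$4^{\omega(v)}\le d(v)-1$ for every vertex $v$. This is the
hypothesis of the following weighted form of the Moore bound.
The use of non-backtracking random walks for such bounds is
familiar from the work of Alon, Hoory, and Linial \cite{AHL}.

\begin{lemma}\label{lm:moore}
Let $G$ be a graph of order $n\ge1$ and let $w$ be a positive
function on $V(G)$, with maximum value $W$, such that
$4^{w(v)}\le d(v)-1$ for every vertex $v$. Then $G$ has a cycle
$C$ with $w(C)\le\log n+2W$.
\end{lemma}

\begin{proof}
Set $L=\frac12\log n$ and choose a vertex $v_0$ with
$w(v_0)=W$. Generate a non-backtracking walk $v_0v_1v_2\dots$ by
choosing at each step one of the permitted edge-ends uniformly
at random. Stop at $v_p$, where $p$ is the least integer such
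that
$$w(v_0)+w(v_1)+\dots+w(v_{p-1})>L.$$
This sum is at most $L+W$. Each possible outcome has probability
at most
$$\prod_{i=0}^{p-1}\frac1{d(v_i)-1}
\le\prod_{i=0}^{p-1}4^{-w(v_i)}<4^{-L}=\frac1n.$$
Hence there are more than $n$ outcomes, and two of them have the
same terminal vertex. Their union contains a cycle $C$. The two
walks share $v_0$, so their non-terminal vertices have total
weight at most $2(L+W)-W$. The terminal vertex adds at most $W$,
and therefore $w(C)\le2L+2W$.
\end{proof}

The order of a graph is not bounded in terms of $\nu$, so we
need to replace it with the size of a decycling set. Raman,
Saurabh, and Subramanian \cite{RSS} bound the girth in this way
up to a constant factor. Here the leading constant has to be
preserved.

\begin{lemma}\label{lm:light}
Let $G$ be a nonempty graph of minimum degree at least $3$ with
$\phi(G)\le t$. Then $G$ has a cycle $C$ with
$\omega(C)\le\log t+21/2$.
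\end{lemma}

\begin{proof}
Let $n$ be the order of $G$. There are two cases.

\medskip\noindent
Case 1. $n\le257t$. Lemma~\ref{lm:moore}, applied to $\omega$,
gives a cycle of weight at most
$\log t+\log257+2<\log t+21/2$.

\medskip\noindent
Case 2. $n>257t$. Let $J$ be a decycling set with $|J|\le t$.
The forest $F=G-J$ has more than $256t$ vertices. Let $a$ be the
number of its vertices with $F$-degree at most $1$, and let $c$
be the number of those with $F$-degree at least $3$. As $F$ is a
forest, $c\le a$. The vertices of $F$-degree $2$ induce disjoint
paths. There are at most $a+c$ of these paths, since they
correspond to distinct edges of the forest obtained by
suppressing all such vertices. Choose a maximum matching in each
path, and let $q$ be the total number of chosen edges. At most
one vertex of each path is unmatched, so
$$256t<|V(F)|\le(a+c)+2q+(a+c)\le4(a+q).$$

A vertex of $F$-degree at most $1$ sends at least two edges to
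$J$, and each end of a chosen edge sends at least one. We thus
obtain $a+q$ walks of length $2$ or $3$ that begin and end in
$J$, repeat no edge, and have pairwise disjoint interiors lying
in $F$. Form a graph $A$ on the vertex set $J$ by replacing each
of these walks with an edge, possibly a loop. Then $G$ contains
a subdivision of $A$ in which each edge is subdivided at most
twice.

The graph $A$ has more than $64t$ edges. Therefore the repeated
deletion of vertices of degree at most $64$ ends with a nonempty
subgraph of minimum degree at least $65$. Apply
Lemma~\ref{lm:moore} to this subgraph and the constant function
$w=3$. We get a cycle whose length $\ell$ satisfies
$3\ell\le\log t+6$. The corresponding cycle of $G$ has at most
$3\ell$ vertices, each of weight at most $1$.
\end{proof}

\section{Decycling graphs with at most $k$ disjoint cycles}
\label{sec:upper}

\noindent{}We can now prove the inequality from which the upper
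bound follows.

\begin{theorem}\label{thm:ratio}
Every graph $G$ that contains a cycle satisfies
$$\phi(G)\le\nu(G)\bigl(\log\phi(G)+23/2\bigr).$$
\end{theorem}

\begin{proof}
Set $t=\phi(G)\ge1$. In view of Corollary~\ref{cor:relaxed} it
suffices to show that
\begin{equation}\label{eq:induction}
\phi^*(H)\le\nu(H)(\log t+11)
\end{equation}
for every graph $H$ with $\phi(H)\le t$. We use induction on the
order of $H$. The inequality is trivial for the graph with no
vertices. For any other graph one of the following cases occurs.

\medskip\noindent
Case 1. \textit{Some vertex $v$ has degree at most $2$ and
carries no loop.} Form $H'$ by deleting $v$ if $d(v)\le1$ and by
suppressing $v$ if $d(v)=2$. Then $\phi(H')=\phi(H)$ and
$\nu(H')=\nu(H)$. Moreover, $\beta(H-S)=\beta(H'-S)$ for every
$S\subseteq V(H')$, so $\phi^*(H)\le\phi^*(H')$. The induction
hypothesis for $H'$ gives \eqref{eq:induction}.

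\medskip\noindent
Case 2. \textit{Some vertex $v$ has degree $2$ and carries a
loop.} The loop is a component of $H$. Hence
$\phi^*(H)\le\phi^*(H-v)+1/2$ and $\nu(H)=\nu(H-v)+1$, and the
induction hypothesis for $H-v$ applies.

\medskip\noindent
Case 3. \textit{The minimum degree of $H$ is at least $3$.} Let
$C$ be the cycle provided by Lemma~\ref{lm:light}, and set
$H'=H-V(C)$. Then $\phi(H')\le t$ and $\nu(H')\le\nu(H)-1$. By
Lemma~\ref{lm:removal} and the induction hypothesis,
$$\phi^*(H)\le\phi^*(H')+\log t+11\le\nu(H)(\log t+11).$$
This establishes \eqref{eq:induction} and the theorem.
\end{proof}

\begin{corollary}\label{cor:upper}
For every integer $k\ge2$ one has
$r(k)\le k(\log k+\log\log k+16)$.
\end{corollary}

\begin{proof}
Let $G$ be a graph with $1\le\nu(G)\le k$. Write $\phi(G)=ky$
and $L=\log k\ge1$. Theorem~\ref{thm:ratio} gives
$$y-\log y\le L+23/2.$$
Set $y_0=L+\log L+16$. Since $y_0\le18L<2^{9/2}L$, we have
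$y_0-\log y_0>L+23/2$. The function $x-\log x$ increases for
$x\ge2$, and so $y<y_0$.
\end{proof}

\section{Cubic graphs with few disjoint cycles}\label{sec:lower}

\noindent{}A graph with Betti number $\beta$ has at most
$2^\beta$ subgraphs that are unions of disjoint cycles. In a
random cubic graph each of them looks like a random $2$-regular
graph, and the probability that it has at least $k$ components
is at most roughly $1/k!$. One may therefore take $\beta$ almost
as large as $\log k!$. First moment computations of this kind
are standard in the study of $2$-factors of random cubic graphs,
see for example \cite{RW}. Ours becomes particularly short for a
cycle with a random perfect matching, the model studied by
Bollob\'as and Chung \cite{BC}. We begin with a well-known
estimate.

\begin{lemma}\label{lm:matching}
Let $M$ be a fixed perfect matching on a set of $2s$ points,
where $s\ge1$, and let $M'$ be a uniformly random perfect
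matching on the same set. The probability that $M$ and $M'$
together form at least $k$ cycles is at most $\sigma^k/k!$,
where $\sigma=1+\frac12\ln(2s)$.
\end{lemma}

\begin{proof}
Regard $M$ as a system of $s$ paths and reveal the edges of $M'$
one at a time. When $i$ paths remain, pick an end of one of them
and reveal its partner, which is uniformly distributed over the
other $2i-1$ ends. With probability $p_i=1/(2i-1)$, regardless
of the previous steps, the path closes into a cycle. Otherwise
two paths merge. In both cases $i-1$ paths remain. The
probability that at least $k$ steps produce a cycle is therefore
at most
$$\sum_{i_1<\dots<i_k}p_{i_1}\cdots p_{i_k}
\le\frac{(p_1+\dots+p_s)^k}{k!},$$
and $p_1+\dots+p_s\le1+\frac12\ln(2s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Set $h=\lfloor k(\log k-\log\log k-2)\rfloor$. We have to show
that $b(k)\ge h+1$. This is clear if $h\le0$, which includes all
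$k\le16$. Assume that $h\ge1$ and hence $k>16$.

Take a cycle $Q$ on $2h$ vertices, list its vertices in a
uniformly random order $x_1,y_1,\dots,x_h,y_h$, and add the $h$
chords $x_iy_i$. The result is a connected cubic graph $G$ with
$\beta(G)=h+1$. We show that with positive probability $G$ has
no $k$ disjoint cycles.

Let $Z$ be a union of $k$ disjoint cycles of $G$ and let $I$ be
the set of indices of its chords. Then $I$ is nonempty. The
$2|I|$ ends of these chords cut $Q$ into arcs. The subgraph $Z$
uses exactly one edge of $Q$ at each of these ends, and both or
neither at every other vertex. Hence $Z$ consists of the chords
indexed by $I$ and of one of the two systems of alternate arcs.

Now fix a nonempty set $I\subseteq\{1,\dots,h\}$ and condition
on the set $\{x_i,y_i:i\in I\}$. Each system of alternate arcs
then determines a fixed perfect matching on this set, while the
chords form a uniformly random one. Since $2h\le k^2$ and
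$k>16$, we have
$$1+\tfrac12\ln(2|I|)\le1+\ln k\le\log k.$$
By Lemma~\ref{lm:matching}, each of the two systems forms $k$ or
more cycles with the chords with probability at most
$(\log k)^k/k!$. Summing over all $I$ and using $k!\ge(k/e)^k$,
we find that the probability that $\nu(G)\ge k$ is at most
$$2^{h+1}\,\frac{(\log k)^k}{k!}
\le2\Bigl(\frac{k}{4\log k}\Bigr)^{k}
\Bigl(\frac{e\log k}{k}\Bigr)^{k}
=2\Bigl(\frac e4\Bigr)^{k}<1.$$
Thus some outcome $G$ has $\nu(G)<k$. Being cubic, it has fewer
than $k$ edge-disjoint cycles as well, so $b(k)\ge h+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Corollary~\ref{cor:upper}. By
Theorem~\ref{thm:subcubic} we have $r(k)\ge r_3(k)\ge b(k)/2$,
and Theorem~\ref{thm:edge} gives the lower bound.
\end{proof}

\section{Concluding remarks}

\begin{remark}
{\rm The upper bound is constructive. A cycle of least weight
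can be found in polynomial time, so the proof of
Theorem~\ref{thm:ratio} efficiently produces $p$ disjoint cycles
and a set $S$ with
$|S|+\beta(G-S)/2\le p(\log\phi(G)+11)$. To finish, the pairing
of cotree edges need not be optimal; a greedy choice in the
spirit of \cite{KS} is enough. As long as two cycles of the
remaining graph meet, delete a vertex that lowers the Betti
number by at least $2$. At the end there remain $q$ cycles,
pairwise disjoint, and we delete one vertex from each. Thus we
obtain $\max\{p,q\}$ disjoint cycles and a decycling set whose
size obeys the upper bound of Theorem~\ref{thm:main} with
$k=\max\{p,q,2\}$.}
\end{remark}

\begin{remark}
{\rm The proof of Simonovits \cite{Sim} rests on the fact that
every cubic graph with at least $(4+o(1))k\log k$ vertices has
$k$ disjoint cycles. The graphs of Section~\ref{sec:lower} show
that the constant $4$ cannot be replaced with anything smaller
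than $2$. In terms of Betti numbers,
$$(1-o(1))k\log k\le b(k)\le(2+o(1))k\log k.$$
Since $r(k)\ge b(k)/2$, any reduction of the leading constant in
Corollary~\ref{cor:upper} would also improve the constant in
this result on cubic graphs.}
\end{remark}

\begin{remark}
{\rm The bounds on $r(k)$ and on $b(k)/2$ now have the same
leading terms, and Theorem~\ref{thm:subcubic} shows that
$r_3(k)$ and $b(k)/2$ are asymptotically equal. We do not know
whether vertices of larger degree can make a difference.}
\end{remark}

\begin{problem}
{\rm Is it true that $r(k)=(1/2+o(1))\,b(k)$? Does
$r(k)/(k\log k)$ tend to $1/2$?}
\end{problem}

\end{document}
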